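\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=6.3in,height=8.5in,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\AOD}{\A^{0,\bullet}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Yhat}{\hat{Y}}
\newcommand{\Shat}{\hat{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sT}{\mathsf{T}}
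\newcommand{\sF}{\mathsf{F}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\title[Formal neighborhoods without the K\"ahler condition]{$L_\infty$-algebroid of the formal neighborhood without the K\"ahler condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed submanifold of a K\"ahler manifold, Yu expressed the differential of the Dolbeault dga of the formal neighborhood, and with it the $L_\infty$-algebroid on the shifted normal bundle, through covariant derivatives of the curvature. We prove that the same formula holds for every closed embedding of complex manifolds. The reason is that every complex manifold has a complex-valued function with nondegenerate complex Hessian, and hence a torsion-free $(1,0)$-connection with curvature of type $(1,1)$. The choices can be made so that the shape operator vanishes and the series converge, and the formula then recovers the complex structure of an actual neighborhood. We also show that every model of the Dolbeault dga obtained by Taylor expansion in the normal direction is given by this formula, and we find a closed formula valid for an arbitrary connection.
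\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $i:X\hookrightarrow Y$ be a closed embedding of complex manifolds, with normal bundle $N$ and formal neighborhood $\Yhat$. In \cite{Yu1} Yu attached to it a differential graded algebra (dga) $\A^\bullet(\Yhat)$, which plays the role of the Dolbeault complex of $\Yhat$. Taylor expansion in the normal direction identifies this algebra with $\AOD_X(\Shat(N^\vee))$. It turns $\dbar$ into a derivation $\D$, which is the Chevalley--Eilenberg differential of an $L_\infty$-algebroid structure on $N[-1]$. For $Y$ K\"ahler, the main theorem of \cite{Yu3} (Theorem 4.5 there) computes it:
\begin{equation}\label{eq:Yu}
 \D=\dbar+\sum_{k\ge2}\widetilde R_k^\bot+\sum_{k\ge1,\ q\ge0}\widetilde R_k^\top\circ\widetilde S_N^{\,q}\circ\overline\nabla^\bot .
\end{equation}
Here $R_1^\top$ is the Kodaira--Spencer form of a smooth splitting of the normal sequence, and $S_N$ and $\nabla^\bot$ are the shape operator and the normal connection. For $k\ge2$, the tensors $R_k^\top$ and $R_k^\bot$ are the tangential and normal parts of the $(k-2)$-nd covariant derivative of the curvature. The case of the diagonal is Kapranov's formula \cite{Kapranov}; see also \cite{Yu2}.

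Without a K\"ahler metric these structures still exist, but less has been known about their terms. Kapranov and Yu construct them by formal geometry. Calaque, C\u ald\u araru and Tu \cite{CCT} construct the algebroid for smooth algebraic varieties. For the diagonal, Laurent-Gengoux, Sti\'enon and Xu \cite[Theorem 5.17]{LSX} show that the higher brackets are algebraic functions of curvature tensors and their covariant derivatives; see \cite{BSSX} for recent developments. Kapranov's simple expression is recovered in \cite[Theorem 3.20]{CSX} and \cite[Proposition 5.16]{LSX} under the assumption that a flat torsion-free connection is given. On a complex manifold this means a torsion-free $(1,0)$-connection whose curvature has type $(1,1)$. We call such a connection \emph{$\partial$-affine}. The Chern connection of a Hermitian metric is $\partial$-affine only when the metric is K\"ahler.

We show that this assumption is no restriction. Every complex manifold, compact or not, has a complex-valued function $K$ such that $\partial\dbar K$ is nondegenerate everywhere, and the usual K\"ahler formula for the Christoffel symbols turns $K$ into a $\partial$-affine connection (Corollary \ref{cor:exist}). This leads to our main result, Theorem \ref{thm:main}: \emph{formula \eqref{eq:Yu} holds, with no correction terms, for every closed embedding of complex manifolds.} Moreover the connection and the splitting can be chosen real analytic and with $S_N=0$, so that
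\begin{equation}\label{eq:short}
 \D=\dbar+\sum_{k\ge2}\widetilde R_k^\bot+\sum_{k\ge1}\widetilde R_k^\top\circ\overline\nabla^\bot .
\end{equation}
For this choice the series converge and describe the complex structure of an open neighborhood of $X$ (Theorem \ref{thm:conv}). There is also a converse. Every normal Taylor expansion, however it was obtained, is the geodesic expansion of a $\partial$-affine connection on $Y$, and its differential is \eqref{eq:short} (Theorem \ref{thm:every}). It follows that every convergent $L_\infty$-algebroid structure on $N[-1]$ with anchor in $TX$ is given by \eqref{eq:short} for some embedding (Corollary \ref{cor:realize}).

The function $K$ is not canonical, and one may prefer to work with a given Hermitian metric. We therefore compute $\D$ in closed form for an arbitrary $(1,0)$-connection (Theorem \ref{thm:general}). The answer contains an operator $\HH$, built from the torsion and the $(2,0)$-curvature, which is invisible in the K\"ahler case. It cannot be dropped: \eqref{eq:Yu} holds for all local submanifolds and all splittings exactly when the connection is $\partial$-affine (Proposition \ref{prop:sharp}). In particular the suggestion in \cite[\S4.2.2]{Yu3}, that the K\"ahler computation applies unchanged to any family of formal connections, needs a correction (Remark \ref{rem:Yu}).

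Two of our tools are borrowed. The function $K$ is produced by Gromov's convex integration \cite[\S2.4]{Gromov}. The method applies because the complement of a complex hyperplane is ample, a mechanism also used for complex contact forms in \cite{Forstneric}. We give a direct proof with an explicit corrugation. The operator $\HH$ is found by solving the Jacobi equation in power series, as is done for the differential of the exponential map in \cite{Gavrilov,JW}. As in \cite{Yu3}, both $X$ and $Y$ are smooth throughout.

In \S\ref{sec:dga} we recall the Dolbeault dga and its normal Taylor expansions. The $\partial$-affine connections are constructed in \S\ref{sec:flat}. In \S\ref{sec:general} we compute $\D$ and prove convergence. The anchors and brackets, and the converse statements, are the subject of \S\ref{sec:algebroid}.

\section{The Dolbeault dga and its Taylor expansions}\label{sec:dga}

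\subsection{Definitions and notations}

Manifolds are second countable, and functions and forms are smooth and complex-valued. We write $TY$ for the holomorphic tangent bundle, $m=\dim Y$, and $p:TY|_X\to N$ for the projection. Repeated coordinate indices are summed. For a $(1,0)$-vector $\xi$ and a $(0,q)$-form $\eta$ put $\Lie_\xi\eta=\iota_\xi\partial\eta$. In holomorphic coordinates $\Lie_\xi$ differentiates the coefficients of the forms $d\bar z^I$. Thus $\Lie$ is a flat $(1,0)$-connection on $\Lambda^{0,q}Y$, and $\Lie_\xi$ commutes with $i^*$ when $\xi$ is tangent to $X$.

Following \cite{Yu1}, let $\mathfrak a_r\subset\AOD(Y)$ be the dg-ideal of forms $\eta$ such that $i^*\Lie_{\xi_1}\cdots\Lie_{\xi_l}\eta=0$ for all $0\le l\le r$ and all $(1,0)$-vector fields $\xi_j$. The \emph{Dolbeault dga} of $\Yhat$ is
\[
 \A^\bullet(\Yhat)=\varprojlim_r\ \AOD(Y)/\mathfrak a_r .
\]

We view $\Shat(N^\vee)$ as the bundle of formal power series in a vector $n\in N$. A symmetric $k$-linear form $\mu$ corresponds to $\mu(n,\dots,n)/k!$. We put $\C=\AOD_X(\Shat(N^\vee))$, and write $\C(E)$ for the same space with coefficients in a bundle $E$.

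\subsection{Normal charts}

\begin{definition}
A \emph{normal chart} is a smooth family $\psi=(\psi_x)_{x\in X}$ of formal holomorphic maps $\psi_x:(N_x,0)\to(Y,x)$ with $p\circ d_0\psi_x=\mathrm{id}$.
\end{definition}

These are the smooth sections of the bundle $\Psi_{X/Y}$ of \cite[\S4.2.1]{Yu3}. The \emph{holomorphic Taylor series} of $\eta=\sum\eta_I\,d\bar z^I$ at $y\in Y$ is
\[
 j_y\eta=\sum_{I,\gamma}\frac{\partial_z^\gamma\eta_I(y)}{\gamma!}\,(z-z(y))^\gamma\,d\bar z^I|_y .
\]
It is the full Taylor series modulo $\bar z-\bar z(y)$, so it does not depend on the coordinates. For a normal chart $\psi$ we set
\[
 (\psi^\sharp\eta)(x)=(j_x\eta)\circ\psi_x\in\Shat(N_x^\vee)\otimes\Lambda_x^{0,\bullet}Y,\qquad \psi^*\eta=i^*\psi^\sharp\eta\in\C .
\]

\begin{lemma}\label{lem:borel}
Every smooth section of $\Shat(N^\vee)\otimes\Lambda^{0,q}Y|_X$ equals $\psi^\sharp\eta$ for some $\eta\in\A^{0,q}(Y)$. The map $\psi^*$ is onto and induces an isomorphism of graded algebras $\A^\bullet(\Yhat)\to\C$.
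\end{lemma}

\begin{proof}
Take coordinates $z=(x,w)$ with $X=\{w=0\}$, and frame $N$ by the vectors $\partial/\partial w$. The $w$-component of $\psi_x(n)$ is then $n+O(n^2)$. Put $\eta_\gamma=(\partial_w^\gamma\eta)|_X$. The coefficient of $n^\gamma$ in $\psi^\sharp\eta$ is $\eta_\gamma/\gamma!$ plus scalar differential operators in $\partial_x$ applied to the $\eta_{\gamma'}$ with $|\gamma'|<|\gamma|$. This triangular system can be solved for the $\eta_\gamma$ without enlarging supports. Borel's lemma and a partition of unity now show that $\psi^\sharp$ is onto, and hence so is $\psi^*$. Locally, $\eta\in\mathfrak a_r$ means that $i^*\eta_\gamma=0$ for $|\gamma|\le r$. By triangularity this is equivalent to $\psi^*\eta=O(n^{r+1})$. Since $\psi^*$ is multiplicative, the last claim follows by passing to the limit.
\end{proof}

Let $\D_\psi=\psi^*\circ\dbar\circ(\psi^*)^{-1}$ be the resulting differential on $\C$. Choose local holomorphic coordinates $x$ on $X$ and $z$ on $Y$ and a holomorphic frame of $N$, and put $\psi^a=z^a\circ\psi$.

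\begin{lemma}\label{lem:local}
We have $\D_\psi=\dbar+d\bar x^j\,W_j$. Here $W_j$ is the unique combination of the vectors $\partial_x$ and $\partial_n$, with coefficients in $C^\infty[[n]]$, such that
\begin{equation}\label{eq:W}
 (\partial_{\bar x^j}+W_j)\,\psi^a=0,\qquad a=1,\dots,m.
\end{equation}
\end{lemma}

\begin{proof}
The Jacobian $\partial\psi/\partial(x,n)$ is invertible at $n=0$, so \eqref{eq:W} has a unique solution. For a function $f$ the chain rule gives
\[
 (\dbar+d\bar x^jW_j)\psi^*f=\big((\dbar+d\bar x^jW_j)\psi^a\big)\,\psi^*(\partial_af)+\psi^*\dbar f=\psi^*\dbar f .
\]
The same operator kills $\psi^*d\bar z^a=i^*d\bar z^a$, so the identity extends to all forms.
\end{proof}

\section{Flat torsion-free connections on complex manifolds}\label{sec:flat}

\subsection{Connections from nondegenerate forms}

A \emph{connection} will always be a smooth $(1,0)$-connection $\nabla$ on $TY$, written locally as $\nabla_{\partial_a}\partial_b=\Gamma^c_{ab}\partial_c$. For $(1,0)$-vector fields $\xi,\zeta$ put
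\[
 T(\xi,\zeta)=\nabla_\xi\zeta-\nabla_\zeta\xi-[\xi,\zeta],\qquad F(\xi,\zeta)=[\nabla_\xi,\nabla_\zeta]-\nabla_{[\xi,\zeta]} .
\]
Thus $F$ is the $(2,0)$-part of the curvature of $\nabla+\dbar$. Its $(1,1)$-part is the Atiyah cocycle
\[
 R\in\A^{0,1}_Y(\Hom(TY\otimes TY,TY)),\qquad R(\partial_a,\partial_b)=\dbar\Gamma^c_{ab}\otimes\partial_c .
\]
We extend $\nabla$ to tensor-valued $(0,q)$-forms by means of $\Lie$, and set $R_k=\nabla^{k-2}R$ for $k\ge2$. The connection is \emph{$\partial$-affine} if $T=0$ and $F=0$. In that case $R_k$ is symmetric in its $k$ arguments: $R$ is symmetric because $T=0$, then $\nabla R$ is symmetric because $\dbar F=0$, and covariant derivatives commute.

A $(1,1)$-form $\omega=g_{a\bar b}\,dz^a\wedge d\bar z^b$ defines a map $g:TY\to\Lambda^{0,1}Y$ by $g(\xi)=\iota_\xi\omega$. We call $\omega$ \emph{nondegenerate} if $g$ is invertible, that is, if $\omega^m$ has no zero. No reality condition is imposed.

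\begin{lemma}\label{lem:conn}
If $\omega$ is nondegenerate, then $g(\nabla_\xi\zeta)=\Lie_\xi\,g(\zeta)$ defines a connection with $F=0$. It is $\partial$-affine if and only if $\partial\omega=0$.
\end{lemma}

\begin{proof}
The map $g$ identifies $\nabla$ with the flat connection $\Lie$. In coordinates $\Gamma^c_{ab}\,g_{c\bar d}=\partial_ag_{b\bar d}$, and this is symmetric in $a,b$ exactly when $\partial\omega=0$.
\end{proof}

\subsection{Existence of complex-valued potentials}

All homotopies of nondegenerate forms are taken through nondegenerate forms. The basic step trades a rank one term for a complex Hessian.

\begin{lemma}\label{lem:step}
Let $\omega$ be nondegenerate. Let $u$ be a real function on an open set $U\subset Y$, let $\chi=\partial u\wedge\dbar u$, and let $c\in C_c^\infty(U)$. Then there is a function $f$ supported in $\supp c$ such that
\[
 \omega'=\omega+c\chi+\partial\dbar f
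\]
is nondegenerate. It is homotopic to $\omega$ by a homotopy which is constant outside $\supp c$.
\end{lemma}

\begin{proof}
The substitution $s=\vartheta+\frac12\sin\vartheta$ is a diffeomorphism of $\mathbb R/2\pi\mathbb Z$. Define a loop by $\kappa(s)=4e^{\sqrt{-1}\vartheta}$. Its moments are
\begin{equation}\label{eq:moments}
 \frac1{2\pi}\int_0^{2\pi}\kappa^k\,ds=\frac{4^k}{2\pi}\int_0^{2\pi}e^{\sqrt{-1}k\vartheta}\big(1+\tfrac12\cos\vartheta\big)\,d\vartheta=
 \begin{cases}1,&k=1,\\0,&k\ge2.\end{cases}
\end{equation}
Since $\chi\wedge\chi=0$, there is a function $b$ on $U$ such that $(\omega+t\chi)^m=(1+bt)\,\omega^m$ for all $t\in\mathbb C$. Put
\[
 t(y,s)=\sum_{k\ge1}\frac{b(y)^{k-1}c(y)^k\kappa(s)^k}{k!}.
\]
This function is smooth, and it vanishes where $c$ does. By \eqref{eq:moments} its mean over $s$ is $c(y)$. Moreover
\[
 1+bt=e^{bc\kappa}\ne0 .
\]
Hence the forms $\omega_y+t(y,s)\chi_y$, for $y\in\supp c$ and $s\in\mathbb R/2\pi\mathbb Z$, make up a compact subset of the open set of nondegenerate forms.

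Let $Q(y,s)$ be the periodic solution of $\partial_s^2Q=t-c$ with mean zero in $s$, and put
\[
 f(y)=\lambda^{-2}Q\big(y,\lambda u(y)\big).
\]
Then $\partial\dbar f=(t(y,\lambda u)-c)\chi+O(\lambda^{-1})$ uniformly as $\lambda\to\infty$, and therefore
\[
 \omega'=\omega+t(y,\lambda u)\chi+O(\lambda^{-1}).
\]
For large $\lambda$, the whole segment from $\omega'$ to $\omega+t(y,\lambda u)\chi$ consists of nondegenerate forms. To join the latter form to $\omega$, replace $c$ by $\varepsilon c$ in the definition of $t$ and let $\varepsilon$ go from $1$ to $0$.
\end{proof}

\begin{theorem}\label{thm:h}
Let $\theta$ be any $(1,1)$-form and $\omega_0$ a nondegenerate $(1,1)$-form on a complex manifold $Y$. There is a function $K$, supported in $\supp(\theta-\omega_0)$, such that $\theta+\partial\dbar K$ is nondegenerate and homotopic to $\omega_0$.
\end{theorem}

\begin{proof}
In a chart, let $u$ run through the real parts of $z^a$, $z^a+z^b$ and $z^a+\sqrt{-1}z^b$, where $a<b$. By polarization, the forms $\partial u\wedge\dbar u$ are a frame of $\Lambda^{1,1}Y$. A partition of unity therefore gives
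\[
 \theta-\omega_0=\sum_{j\ge1}c_j\,\partial u_j\wedge\dbar u_j ,
\]
where the sets $\supp c_j$ are compact, lie in charts and in $\supp(\theta-\omega_0)$, and form a locally finite family. Lemma \ref{lem:step} successively produces nondegenerate forms
\[
 \omega_j=\omega_{j-1}+c_j\,\partial u_j\wedge\dbar u_j+\partial\dbar f_j,\qquad \supp f_j\subset\supp c_j .
\]
Only finitely many steps affect a given compact set. So $K=\sum f_j$ is smooth, and on every compact set $\theta+\partial\dbar K=\omega_j$ for large $j$. For the same reason the homotopies can be concatenated.
\end{proof}

We call a nondegenerate form \emph{standard} if it is homotopic to one whose matrix $(g_{a\bar b})$ is positive Hermitian. Take for $\omega_0$ the form of a Hermitian metric, take $\theta=0$, and apply Lemma \ref{lem:conn}. This gives the following.

\begin{corollary}\label{cor:exist}
Every complex manifold has a function $K$ such that $\partial\dbar K$ is nondegenerate and standard. In particular, every complex manifold has a $\partial$-affine connection.
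\end{corollary}

\begin{remark}
Complex values are essential. A Hopf surface has $b_2=0$, so it has no real closed nondegenerate $2$-form at all.
\end{remark}

\subsection{Potentials adapted to a submanifold}

\begin{lemma}\label{lem:extend}
Let $\theta$ be a $(1,1)$-form on $Y$ such that $i^*\theta$ is nondegenerate and standard. Suppose that $TY|_X=TX\oplus N'$, where
\[
 \theta(N',\overline{TX})=0,\qquad \re\theta(\nu,\bar\nu)>0\quad\text{for }0\ne\nu\in N'.
\]
Then there is a function $K$, vanishing near $X$, such that $\theta+\partial\dbar K$ is nondegenerate on $Y$.
\end{lemma}

\begin{proof}
Fix a positive Hermitian form $\omega^0$ on $Y$. On $TY|_X$ the form $\theta$ is block triangular with invertible diagonal blocks. Scale the off-diagonal block to zero. Then deform $i^*\theta$ to a positive form, and move the block on $N'$ along a segment to a positive form. This shows that $\theta$ and $\omega^0$ are homotopic over $X$.

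Choose a tubular neighborhood $U$ of $X$ on which $\theta$ is nondegenerate. Since $U$ deformation retracts onto $X$, there is a smooth homotopy $\omega^s$ over $U$ from $\omega^0$ to $\omega^1=\theta$. Let $\phi:Y\to[0,1]$ be a cutoff supported in $U$ and equal to $1$ near $X$. The form $\omega_0(y)=\omega^{\phi(y)}(y)$ is nondegenerate on $Y$ and equals $\theta$ near $X$. Now apply Theorem \ref{thm:h}.
\end{proof}

\begin{proposition}\label{prop:adapted}
There is a real analytic function $K$ on $Y$ such that $\partial\dbar K$ is nondegenerate on $Y$ and $i^*\partial\dbar K$ is nondegenerate on $X$.
\end{proposition}

\begin{proof}
Apply Corollary \ref{cor:exist} to $X$ and extend the resulting function to a function $K_1$ on $Y$. The vectors $\nu\in TY|_X$ with $\partial\dbar K_1(\nu,\overline{TX})=0$ form a complement $N'$ to $TX$. Choose a Hermitian metric $h$ on $N$ so large that
\[
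 \re\partial\dbar K_1(\nu,\bar\nu)+h(p\nu,p\nu)>0\qquad\text{for }0\neq\nu\in N'.
\]
Glue the local functions $h_{a\bar b}(x)w^a\bar w^b$ by a partition of unity. The result is a function $K_2$ with $\partial\dbar K_2(\xi,\bar\zeta)=h(p\xi,p\zeta)$ along $X$. Lemma \ref{lem:extend} applies to $\theta=\partial\dbar(K_1+K_2)$ and gives a smooth function with both required properties. These properties are open in the strong $C^2$ topology, because $X$ is closed. Real analytic functions are dense in that topology by the theorems of Whitney and Grauert \cite[Chapter 2, \S5]{Hirsch}.
\end{proof}

\section{The differential for an arbitrary embedding}\label{sec:general}

\subsection{Splittings and the shape operator}

Let $\nabla$ be any connection on $Y$. Let $\rho:N\to TY|_X$ be a smooth splitting of $p$, with complementary projection $\tau:TY|_X\to TX$. As in \cite[\S4.1]{Yu3}, the Kodaira--Spencer form $\beta\in\A^{0,1}_X(\Hom(N,TX))$, the normal connection and the shape operator are defined by
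\begin{equation}\label{eq:shape}
 \beta=-\dbar\rho,\qquad \nabla_\xi(\rho\nu)=\rho\,\nabla^\bot_\xi\nu-S_\nu\xi,\qquad S_\nu\xi\in TX,
\end{equation}
where $\xi\in TX$ and $\nu$ is a section of $N$. We identify $\overline N^\vee$ with the kernel of $i^*:\Lambda^{0,1}Y|_X\to\Lambda^{0,1}X$.

\begin{lemma}\label{lem:S}
Suppose that $\nabla$ comes from a nondegenerate form $\omega$ and that $g(\rho N)=\overline N^\vee$. Then $S=0$. If $i^*\omega$ is nondegenerate, exactly one splitting satisfies $g(\rho N)=\overline N^\vee$.
\end{lemma}

\begin{proof}
We have $i^*g(\nabla_\xi\rho\nu)=\Lie_\xi\,i^*g(\rho\nu)=0$, so $\nabla_\xi\rho\nu\in\rho N$. Nondegeneracy of $i^*\omega$ says that $g^{-1}(\overline N^\vee)$ is a complement to $TX$.
\end{proof}

\subsection{Taylor expansion along geodesics}

\subsubsection{The exponential map}

Let $\B=\AOD_Y(\Shat(T^*Y))$, regarded as power series in a vector $v\in TY$, and define $\B(E)$ as before. An element $\xi\in\B(TY)$ gives two derivations of $\B$,
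\[
 \nabla_\xi=\xi^a\Big(\frac{\partial}{\partial z^a}-\Gamma^c_{ab}v^b\frac{\partial}{\partial v^c}\Big),\qquad \delta_\xi=\xi^a\frac\partial{\partial v^a}.
\]
Form-valued coefficients always multiply on the left. The \emph{spray} is $G=\nabla_v$. It acts on tensor-valued series as the covariant derivative along $v$. It kills the tautological vector $v\in\B(TY)$, so $G^k\Theta=(\nabla^k\Theta)(v,\dots,v)$ for every tensor field $\Theta$ on $Y$. Since $G$ raises the degree in $v$ by one, $e^{tG}$ is a well-defined automorphism, compatible with products and contractions.

Let $\exp_y:(T_yY,0)\to(Y,y)$ be the formal map with components $(e^Gz^a)(y)$. The map $f\mapsto(e^Gf)(y)$ is multiplicative, and its part of degree $k$ involves only the derivatives $\partial_z^\gamma f(y)$ with $|\gamma|\le k$. Also $G\,d\bar z^a=0$. Therefore
\begin{equation}\label{eq:exp}
 (e^G\eta)(y)=(j_y\eta)\circ\exp_y,\qquad\eta\in\AOD(Y).
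\end{equation}
The \emph{geodesic chart} of $(\nabla,\rho)$ is $\psi_x=\exp_x\circ\rho_x$. Let $r:\B\to\C$ be the homomorphism which pulls forms back to $X$ and substitutes $v=\rho n$. Then $\psi^*=r\circ e^G$. In the K\"ahler case this is the Taylor map of \cite[\S4.2.2]{Yu3}. We write $\D$ for the differential $\D_\psi$ of the geodesic chart.

\subsubsection{The Jacobi equation}

Consider the following terms, each homogeneous of degree $k$ in $v$:
\[
 \sT_k=\frac{G^{k-1}\,T(v,\cdot)}{(k-1)!}\quad(k\ge1),\qquad
 \sF_k=\frac{G^{k-2}\,F(v,\cdot)v}{(k-2)!},\qquad
 \sR_k=\frac{R_k(v,\dots,v)}{k!}\quad(k\ge2).
\]
The first two take values in endomorphisms of $TY$, and the third is a $TY$-valued $(0,1)$-form. Put
\[
 M_{k,d}=\frac{\sT_k}{d}+\frac{\sF_k}{d(d-1)}\qquad(1\le k\le d),
\]
where the second term is omitted for $k=1$. For $d\ge0$ let
\begin{equation}\label{eq:E}
 E_d=1+\sum_{l\ge1}\ \sum_{k_1,\dots,k_l\ge1}M_{k_l,\,d+k_1+\dots+k_l}\cdots M_{k_2,\,d+k_1+k_2}\,M_{k_1,\,d+k_1}.
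\end{equation}
Finally set
\begin{equation}\label{eq:HR}
 \HH=E_1^{-1}E_0,\qquad \RR=E_1^{-1}\sum_{d\ge2}E_d\,\sR_d .
\end{equation}
Each homogeneous part of these series is a finite sum. If $\nabla$ is $\partial$-affine, then $\HH=1$ and $\RR=\sum_{k\ge2}\sR_k$.

\begin{proposition}\label{prop:jacobi}
For $\eta\in\AOD(Y)$ and $\xi\in\B(TY)$ we have
\[
 \nabla_\xi\,e^G\eta=\delta_{\HH\xi}\,e^G\eta,\qquad(\dbar+\delta_\RR)\,e^G\eta=e^G\dbar\eta .
\]
\end{proposition}

\begin{proof}
For $\xi,\zeta\in\B(TY)$ we have the commutation rules
\begin{equation}\label{eq:comm}
\begin{gathered}
 {[\delta_\zeta,G]}=\nabla_\zeta-\delta_{G\zeta},\qquad [\dbar,G]=-\delta_{R(v,v)},\\
 [\nabla_\xi,G]=\nabla_{T(v,\xi)-G\xi}+\delta_{F(v,\xi)v}.
\end{gathered}
\end{equation}
To check them, write $G=v^a\nabla_{\partial_a}$. The rule for $\dbar$ is the definition of $R$. The other two follow from the Leibniz rule and the coordinate identities
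\[
 [\nabla_{\partial_a},\delta_{\partial_b}]=\Gamma^c_{ab}\,\delta_{\partial_c},\qquad
 [\nabla_{\partial_a},\nabla_{\partial_b}]=-\delta_{F(\partial_a,\partial_b)v},\qquad
 \nabla_{\partial_a}(v^c)=-\Gamma^c_{ab}v^b ,
\]
where in the last one $v^c$ is a scalar element of $\B$.

Put $T_t=e^{tG}T(v,\cdot)$, $F_t=e^{tG}F(v,\cdot)v$ and $R_t=e^{tG}R(v,v)$. Given $\epsilon\in\{0,1\}$, let $J(t),L(t)\in\B(TY)$ solve the inhomogeneous Jacobi equation
\begin{equation}\label{eq:jacobi}
 \dot J=T_tJ+L,\qquad\dot L=F_tJ-\epsilon R_t,\qquad J(0)=\xi,\quad L(0)=\zeta .
\end{equation}
It has a unique solution, which is polynomial in $t$ in each degree in $v$. Put $\xi_t=e^{-tG}J(t)$, $\zeta_t=e^{-tG}L(t)$ and
\[
 Z_t=\epsilon\dbar+\nabla_{\xi_t}+\delta_{\zeta_t}.
\]
Equation \eqref{eq:jacobi} becomes
\[
 \dot\xi_t=T(v,\xi_t)-G\xi_t+\zeta_t,\qquad\dot\zeta_t=F(v,\xi_t)v-G\zeta_t-\epsilon R(v,v).
\]
By \eqref{eq:comm} this means $\dot Z_t=[Z_t,G]$. So $e^{tG}Z_te^{-tG}$ is constant, and $Z_0e^G=e^GZ_1$. A form $\eta$ on $Y$ does not depend on $v$, so $\delta_{\zeta_1}\eta=0$. Consequently
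\begin{equation}\label{eq:key}
 J(1)=0\quad\Longrightarrow\quad(\epsilon\dbar+\nabla_\xi+\delta_\zeta)\,e^G\eta=\epsilon\,e^G\dbar\eta .
\end{equation}

It remains to compute $J(1)$. We have $T_t=\sum t^{k-1}\sT_k$ and $F_t=\sum t^{k-2}\sF_k$. Integrating \eqref{eq:jacobi} twice gives
\[
 J=\xi+t\zeta-\epsilon\sum_{d\ge2}t^d\sR_d+\mathcal VJ,\qquad
 (\mathcal VJ)(t)=\int_0^tT_sJ(s)\,ds+\int_0^t(t-s)F_sJ(s)\,ds .
\]
For $\mu$ independent of $t$ we have $\mathcal V(t^d\mu)=\sum_{k\ge1}t^{d+k}M_{k,d+k}\,\mu$. Summing the Neumann series and setting $t=1$, we get
\[
 J(1)=E_0\xi+E_1\zeta-\epsilon\sum_{d\ge2}E_d\sR_d=E_1(\HH\xi+\zeta-\epsilon\RR).
\]
Now apply \eqref{eq:key}, first with $\epsilon=0$ and $\zeta=-\HH\xi$, and then with $\epsilon=1$, $\xi=0$ and $\zeta=\RR$.
\end{proof}

\subsection{Formulas for the derivation}

Elements $\ba\in\C(TX)$ and $\bb\in\C(N)$ give derivations $\nabla^\bot_\ba$ and $\delta_\bb$ of $\C$, defined in the same way as on $\B$. Pull $\HH$ and $\RR$ back to $X$ and evaluate them at $v=\rho n$. We keep the same letters, and put
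\[
 \HH^\top=\tau\HH|_{TX},\qquad\HH^\bot=p\HH|_{TX},\qquad\RR^\top=\tau\RR,\qquad\RR^\bot=p\RR .
\]
We define $\sR_k^\top$ and $\sR_k^\bot$ for $k\ge2$ in the same way, and set $\sR_1^\top=\beta n$. The operator $\HH^\top-S_n$ equals $1+O(n)$, so it is invertible.

\begin{theorem}\label{thm:general}
For every connection $\nabla$ on $Y$ and every splitting $\rho$ we have $\D=\dbar+\nabla^\bot_\ba+\delta_\bb$, where
\begin{equation}\label{eq:ab}
 \ba=(\HH^\top-S_n)^{-1}(\beta n+\RR^\top),\qquad\bb=\RR^\bot-\HH^\bot\ba .
\end{equation}
\end{theorem}

\begin{proof}
For $u\in\B$ and $\zeta\in\C(TY|_X)$ write $\langle\zeta,u\rangle=\zeta^a\,r(\partial u/\partial v^a)$. The chain rule and \eqref{eq:shape} give, for $\xi\in TX$ and $\nu\in N$,
\[
 \dbar\,r(u)=r(\dbar u)-\langle\beta n,u\rangle,\qquad
 \nabla^\bot_\xi r(u)=r(\nabla_\xi u)-\langle S_n\xi,u\rangle,\qquad
 \delta_\nu r(u)=\langle\rho\nu,u\rangle .
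\]
Indeed, it is enough to check these on forms independent of $v$ and on functions linear in $v$. Take $u=e^G\eta$, so that $r(u)=\psi^*\eta$. By Proposition \ref{prop:jacobi}, for any $\ba$ and $\bb$ of form degree one,
\[
 (\dbar+\nabla_\ba^\bot+\delta_\bb)\,\psi^*\eta=\psi^*\dbar\eta+\big\langle(\HH-S_n)\ba+\rho\bb-\beta n-\RR,\ u\big\rangle .
\]
The last term vanishes if
\begin{equation}\label{eq:linear}
 (\HH-S_n)\ba+\rho\bb=\beta n+\RR .
\end{equation}
Applying $\tau$ and $p$ shows that \eqref{eq:linear} is equivalent to \eqref{eq:ab}. Since $\psi^*$ is onto, the theorem follows.
\end{proof}

In terms of power series, the operators of \eqref{eq:Yu} are
\[
 \widetilde R_k^\bot=\delta_{\sR_k^\bot},\qquad
 \widetilde R_k^\top\circ\widetilde S_N^{\,q}\circ\overline\nabla^\bot=\nabla^\bot_{(S_n)^q\,\sR_k^\top}.
\]
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $i:X\hookrightarrow Y$ be any closed embedding of complex manifolds.
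\begin{enumerate}
\item There are $\partial$-affine connections on $Y$. For each of them and for each splitting $\rho$, the geodesic chart gives an isomorphism of dgas $(\A^\bullet(\Yhat),\dbar)\to(\AOD_X(\Shat(N^\vee)),\D)$, where
\[
 \D=\dbar+\sum_{k\ge2}\widetilde R_k^\bot+\sum_{k\ge1,\ q\ge0}\widetilde R_k^\top\circ\widetilde S_N^{\,q}\circ\overline\nabla^\bot .
\]
\item The connection can be taken to be that of a real analytic potential on $Y$, and $\rho$ can be taken real analytic, in such a way that $S=0$. Then $\D$ is given by \eqref{eq:short}.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence is Corollary \ref{cor:exist}. For a $\partial$-affine connection we have $\HH^\top=1$, $\HH^\bot=0$ and $\RR=\sum\sR_k$. So \eqref{eq:ab} becomes
\[
 \ba=\sum_{q\ge0}(S_n)^q\sum_{k\ge1}\sR_k^\top,\qquad\bb=\sum_{k\ge2}\sR_k^\bot ,
\]
which proves (1). For (2), take $\omega=\partial\dbar K$ from Proposition \ref{prop:adapted} and the splitting of Lemma \ref{lem:S}.
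\end{proof}

\begin{corollary}\label{cor:Kapranov}
Kapranov's formula holds on every complex manifold $X$. That is, $X$ has a $\partial$-affine connection, and for any such connection the Dolbeault dga of the formal neighborhood of the diagonal is isomorphic to $\big(\AOD_X(\Shat(T^*X)),\ \dbar+\sum_{k\ge2}\delta_{\sR_k}\big)$. For an arbitrary connection the differential is $\dbar+\delta_\RR$, with $\RR$ given by \eqref{eq:HR}.
\end{corollary}

\begin{proof}
Use the product connection on $X\times X$ and the splitting $\rho n=(0,n)$. Then $\beta=0$ and $\RR^\top=0$, so $\ba=0$, and $\bb$ is the series $\RR$ of $X$.
\end{proof}

\begin{remark}
For the Chern connection of a Hermitian metric we have $F=0$. With the orthogonal splitting we also have $S=0$, by Lemma \ref{lem:S}. Thus Theorem \ref{thm:general} expresses $\D$ through $\nabla^\bot$, $\beta$ and the covariant derivatives of the Chern torsion and curvature. If the torsion is parallel, then $\HH=\sT_1/(1-e^{-\sT_1})$ is the Todd series of $\sT_1=T(v,\cdot)$.
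\end{remark}

No other connections could have been used in Theorem \ref{thm:main}, even with different tensors in place of the $R_k$.

\begin{proposition}\label{prop:sharp}
Let $\nabla$ be a connection on $Y$. Suppose there is a series $\RR'\in\B(TY)$ of form degree one such that, for every locally closed smooth complex curve $X\subset Y$ and every splitting, $\D=\dbar+\nabla_\ba^\bot+\delta_\bb$ with
\[
 \ba=(1-S_n)^{-1}(\beta n+\RR'^\top),\qquad\bb=\RR'^\bot .
\]
Then $\nabla$ is $\partial$-affine.
\end{proposition}

\begin{proof}
In dimension one there is nothing to prove, so let $m\ge2$. The derivation $\D$ determines $\ba$ and $\bb$. Subtracting the assumed equations from \eqref{eq:linear} gives
\begin{equation}\label{eq:diff}
 (\HH-1)\ba=\RR-\RR'\qquad\text{at }v=\rho n .
\end{equation}
Fix $y\in Y$ and independent vectors $\xi,\zeta\in T_yY$. Choose a curve $X$ through $y$ tangent to $\xi$, and a splitting with $\zeta\in\rho N_y$. Add to $\rho$ a section $\lambda$ of $\Hom(N,TX)$ which vanishes at $y$. This changes $S$ and $\beta$ at $y$ by $-\partial\lambda$ and $-\dbar\lambda$, and it changes none of $\HH,\RR,\RR',\tau$ at $y$. So we may arrange that $S=0$ at $y$ while $\beta_y$ is arbitrary. Then $\ba=\beta n+\RR'^\top$ at $y$. Varying $\beta_y$ in \eqref{eq:diff} shows that $(\HH(\rho n)-1)\xi=0$. Thus every homogeneous part of $\HH-1$, evaluated at $v=\zeta$, kills $\xi$. Independent pairs are dense, so $\HH=1$.

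By \eqref{eq:E} we have $\HH=1+\frac12T(v,\cdot)+O(v^2)$, so $T=0$. Then $\HH=1+\frac13F(v,\cdot)v+O(v^3)$, so $F(v,\xi)v=0$ for all $v$ and $\xi$. Hence $F(\cdot,\cdot)\cdot$ is alternating in all three arguments, and the first Bianchi identity gives $3F=0$.
\end{proof}

\begin{remark}\label{rem:Yu}
Let $\nabla$ be torsion-free with $F\ne0$. The maps $\exp_y$ define a smooth section $\sigma$ of the bundle of formal flat torsion-free connections used in \cite{Yu3}. The formal connection $\sigma(y)$ agrees with $\nabla$ at the point $y$. So $\sigma$ and $\nabla$ have the same normal connection, shape operator and Taylor map. By Proposition \ref{prop:sharp}, formula \eqref{eq:Yu} fails for $\sigma$ along some curve and for some splitting. The general shape $\dbar+\nabla^\bot_\ba+\delta_\bb$ does survive, but $\ba$ and $\bb$ must be those of \eqref{eq:ab}.
\end{remark}

\subsection{Convergence}

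The next theorem applies in particular to the choices in Theorem \ref{thm:main}(2). In the real analytic K\"ahler case, the map $\exp_y$ is the holomorphic exponential map used in \cite{Kapranov}.

\begin{theorem}\label{thm:conv}
Suppose that $\nabla$ and $\rho$ are real analytic. Then $\psi$, $\ba$ and $\bb$ converge on a neighborhood $U$ of the zero section of $N$, and $\psi$ is a real analytic diffeomorphism from $U$ onto a neighborhood of $X$ in $Y$. A smooth function $f$ on an open subset of $\psi(U)$ is holomorphic if and only if $f\circ\psi$ is holomorphic along the fibers of $N$ and is annihilated by $\dbar+\nabla^\bot_\ba+\delta_\bb$.
\end{theorem}

\begin{proof}
Locally $\Gamma(z)=\widetilde\Gamma(z,\bar z)$ with $\widetilde\Gamma(z,z')$ holomorphic. The spray is the restriction to $z'=\bar z$ of the holomorphic vector field
\[
 v^a\partial_{z^a}-\widetilde\Gamma^c_{ab}(z,z')\,v^av^b\,\partial_{v^c},
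\]
in which $z'$ is a parameter. The series $e^{tG}z^a$ is the Taylor series in $t$ of the flow of this field, and it depends on $(t,v)$ only through $tv$. Hence $e^Gz^a$ converges for small $v$ to a holomorphic function of $(z,z',v)$. So $\psi$ converges near the zero section to a real analytic map, holomorphic along the fibers. This map is the identity on $X$, and its differential along $X$ is $\mathrm{id}\oplus\rho$. After shrinking $U$, it is a diffeomorphism onto its image.

The Jacobian in \eqref{eq:W} is invertible near the zero section. Therefore the vector fields $W_j$ converge, and so do $\ba$ and $\bb$. The $m$ vector fields $\partial_{\bar n}$ and $\partial_{\bar x^j}+W_j$ are pointwise independent and annihilate all the $\psi^a$. Their images under $\psi$ therefore span $T^{0,1}Y$, which is the last assertion.
\end{proof}

\section{The $L_\infty$-algebroid and its realizations}\label{sec:algebroid}

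\subsection{Anchors and brackets}

We use the correspondence between $L_\infty[1]$-algebroids and Chevalley--Eilenberg differentials from \cite{Vitagliano}, in the form recalled in \cite[\S5.2]{Yu3}. Under it, $\D$ makes $(\AOD_X(N),\dbar)$ an $L_\infty[1]$-algebroid over $(\AOD(X),\dbar)$. Equivalently, it gives an $L_\infty$-algebroid structure on $N[-1]$. The anchors $\alpha_k$ and the brackets $\ell_k$ are determined by their values on sections $\nu_j$ of $N$. These are read off from the parts of degree $k$ of $\D f$ and $\D\mu$, for a function $f$ and a section $\mu$ of $N^\vee$:
\begin{equation}\label{eq:CE}
\begin{split}
 (\D f)(\nu_1,\dots,\nu_k)&=\alpha_k(\nu_1,\dots,\nu_k)f,\\
 (\D\mu)(\nu_1,\dots,\nu_k)&=\sum_{j=1}^k\alpha_{k-1}(\nu_1,\dots,\widehat{\nu_j},\dots,\nu_k)\big(\mu(\nu_j)\big)-\mu\big(\ell_k(\nu_1,\dots,\nu_k)\big).
\end{split}
\end{equation}
Here $\alpha_0=\dbar$. Let $R_k^\top$ and $R_k^\bot$ be the symmetric tensors corresponding to $\sR_k^\top$ and $\sR_k^\bot$. Substituting \eqref{eq:short} into \eqref{eq:CE} gives the following, with the signs fixed by that convention.

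\begin{corollary}\label{cor:brackets}
For every closed embedding, with the choices of Theorem \ref{thm:main}(2), the dga $\A^\bullet(\Yhat)$ is the completed Chevalley--Eilenberg dga of the $L_\infty[1]$-algebroid with $\ell_1=\dbar$, $\alpha_1=R_1^\top=\beta$ and, for $k\ge2$,
\[
 \alpha_k=R_k^\top,\qquad
 \ell_k(\nu_1,\dots,\nu_k)=-R_k^\bot(\nu_1,\dots,\nu_k)+\sum_{j=1}^k\nabla^\bot_{R^\top_{k-1}(\nu_1,\dots,\widehat{\nu_j},\dots,\nu_k)}\nu_j .
\]
\end{corollary}

\subsection{Every normal chart is geodesic}

Each normal chart gives a model of the algebroid. We show that the curvature formula produces all of these models exactly, and not only up to isomorphism. For this we use forms which are $\partial$-closed but need not be closed.

\begin{theorem}\label{thm:every}
Let $\psi$ be any normal chart and let $\rho=d_0\psi$. There is a $\partial$-affine connection on $Y$ such that $\psi$ is the geodesic chart of $(\nabla,\rho)$ and $S=0$. Consequently $\D_\psi$ is given by \eqref{eq:short}, and its anchors and brackets by the formulas of Corollary \ref{cor:brackets}.
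\end{theorem}

\begin{proof}
By Corollary \ref{cor:exist}, choose $K_X$ on $X$ with $\partial\dbar K_X$ nondegenerate and standard. Lift $\dbar K_X$ to a section $\varphi_0$ of $\Lambda^{0,1}Y|_X$. Choose a Hermitian metric on $N$, and view it as an isomorphism $h:N\to\overline N^\vee\subset\Lambda^{0,1}Y|_X$. By Lemma \ref{lem:borel} there is $\varphi\in\A^{0,1}(Y)$ with
\begin{equation}\label{eq:phi}
 \psi^\sharp\varphi=\varphi_0+h(n).
\end{equation}
Put $\omega=\partial\varphi$, so that $g(\xi)=\Lie_\xi\varphi$. The constant term of \eqref{eq:phi} gives $i^*\omega=\partial\dbar K_X$, and the linear term gives $g\circ\rho=h$. Thus Lemma \ref{lem:extend} applies to $\theta=\omega$ with $N'=\rho N$. Add to $\varphi$ the form $\dbar K$, with $K$ provided by that lemma. This changes nothing near $X$ and makes $\omega$ nondegenerate on all of $Y$.

Let $\nabla$ be the connection of $\omega$. It is $\partial$-affine by Lemma \ref{lem:conn}, and $S=0$ by Lemma \ref{lem:S}. We have $G\varphi=g(v)$, and $G^2\varphi=0$ because $g$ is parallel. Hence $e^G\varphi=\varphi+g(v)$. By \eqref{eq:exp} and \eqref{eq:phi}, for every $x\in X$,
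\[
 (j_x\varphi)\circ\exp_x\circ\rho_x=\varphi_0(x)+h(n)=(j_x\varphi)\circ\psi_x .
\]
The formal map $j_x\varphi-\varphi(x):(Y,x)\to(\Lambda_x^{0,1}Y,0)$ has the invertible linear part $g$, so it is invertible. Cancelling it gives $\exp_x\circ\rho_x=\psi_x$.
\end{proof}

Finally, let $N$ be any holomorphic vector bundle on a complex manifold $X$, with no embedding given. Consider an $L_\infty[1]$-algebroid structure on $(\AOD_X(N),\dbar)$ over $(\AOD(X),\dbar)$ whose anchors take values in $\AOD_X(TX)$. Its differential has the local form $D=\dbar+d\bar x^jW_j$, where the coefficients of $\partial_x$ in $W_j$ are $O(n)$ and those of $\partial_n$ are $O(n^2)$. We call the structure \emph{convergent} if these coefficients are the Taylor series of smooth functions near the zero section which are holomorphic in $n$. By Theorem \ref{thm:conv}, every embedding has a convergent model.

\begin{corollary}\label{cor:realize}
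Every convergent structure of this kind is given by the formulas of Corollary \ref{cor:brackets}, for some closed embedding $X\hookrightarrow Y$ with normal bundle $N$, some $\partial$-affine connection on $Y$ and some splitting.
\end{corollary}

\begin{proof}
Near the zero section of $N$, the vector fields $\partial_{\bar n}$ and $\partial_{\bar x^j}+W_j$ span a globally defined complex distribution. They commute, because $D^2=0$ and the coefficients are holomorphic in $n$. Along the zero section the distribution equals $T^{0,1}N$, so nearby it is complementary to its conjugate. By the Newlander--Nirenberg theorem it is the bundle $T^{0,1}$ of a complex structure on a neighborhood $Y$ of the zero section.

The zero section and the fibers are complex submanifolds of $Y$, with their original complex structures. A local holomorphic function on $Y$ vanishing on $X$ has the form $f=f_a(x)n^a+O(n^2)$. Since $W_jf=O(n^2)$, the $f_a$ are holomorphic. Hence the normal bundle of $X$ is $N$ as a holomorphic bundle. The inclusions of the fibers form a normal chart $\psi$, and $\D_\psi=D$ by Lemma \ref{lem:local}. Now apply Theorem \ref{thm:every}.
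\end{proof}

\begin{thebibliography}{BSSX}

\bibitem[BSSX]{BSSX} R.~Bandiera, S.~Seol, M.~Sti\'enon and P.~Xu, \emph{Kapranov $L_\infty[1]$ algebras}, arXiv:2509.26341.

\bibitem[CCT]{CCT} D.~Calaque, A.~C\u ald\u araru and J.~Tu, \emph{On the Lie algebroid of a derived self-intersection}, Adv. Math. \textbf{262} (2014), 751--783.

\bibitem[CSX]{CSX} Z.~Chen, M.~Sti\'enon and P.~Xu, \emph{From Atiyah classes to homotopy Leibniz algebras}, Comm. Math. Phys. \textbf{341} (2016), 309--349. Numbering as in arXiv:1204.1075.

\bibitem[For]{Forstneric} F.~Forstneri\v c, \emph{H-principle for complex contact structures on Stein manifolds}, arXiv:1810.12943.

\bibitem[Gav]{Gavrilov} A.~V.~Gavrilov, \emph{The Taylor series related to the differential of the exponential map}, arXiv:1205.2868.

\bibitem[Gro]{Gromov} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[Hir]{Hirsch} M.~W.~Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

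\bibitem[JW]{JW} T.~Jentsch and G.~Weingart, \emph{Riemannian and K\"ahlerian normal coordinates}, arXiv:1707.06379.

\bibitem[Kap]{Kapranov} M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. \textbf{115} (1999), 71--113.

\bibitem[LSX]{LSX} C.~Laurent-Gengoux, M.~Sti\'enon and P.~Xu, \emph{Poincar\'e--Birkhoff--Witt isomorphisms and Kapranov dg-manifolds}, Adv. Math. \textbf{387} (2021), 107792. Numbering as in arXiv:1408.2903.

\bibitem[Vit]{Vitagliano} L.~Vitagliano, \emph{On the strong homotopy Lie--Rinehart algebra of a foliation}, Commun. Contemp. Math. \textbf{16} (2014), 1450007.

\bibitem[Yu1]{Yu1} S.~Yu, \emph{Dolbeault dga of a formal neighborhood}, arXiv:1206.5155.

\bibitem[Yu2]{Yu2} S.~Yu, \emph{The Dolbeault dga of the formal neighborhood of the diagonal}, arXiv:1211.1567.

\bibitem[Yu3]{Yu3} S.~Yu, \emph{Dolbeault dga and $L_\infty$-algebroid of the formal neighborhood}, Adv. Math. \textbf{305} (2017), 1131--1162. Numbering as in arXiv:1507.07528.

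\end{thebibliography}

\end{document}
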